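\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prs}{\langle\;,\;\rangle}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lm}{\mathrm{L}}
\newcommand{\Rc}{\mathrm{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\quad\mbox{and}\quad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the characterization of hyper-para-K\"ahler Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benayadi and Boucetta characterized complex product and hyper-para-K\"ahler Lie algebras by
pairs of compatible left symmetric products. We give a short, self-contained proof of their
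theorem. Left symmetry and compatibility are obtained together, as the two components of one
Jacobi identity, and the metric enters only through linear algebra. The same identity gives
their characterization of para-K\"ahler Lie algebras. We also determine the pairs that occur
in dimension four, including a family absent from their preprint.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

A pseudo-Riemannian manifold is \emph{para-K\"ahler} when it carries a parallel
skew-symmetric field of involutions $K$. It is \emph{hyper-para-K\"ahler}, or
\emph{hypersymplectic} in the terminology of Hitchin \cite{hitchin}, when it also carries a
parallel skew-symmetric complex structure $J$ anticommuting with $K$. Forgetting the metric
leaves a \emph{complex product structure}. For left invariant structures on a Lie group, these
notions become algebraic conditions on the Lie algebra.

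The central structure theorem of Benayadi and Boucetta \cite[Theorem 5.1]{bb} says that a
complex product Lie algebra amounts to two compatible left symmetric products on a vector
space $U$. It also says that a hyper-para-K\"ahler Lie algebra amounts to such a pair together
with a symplectic form invariant under both products. Their proof first develops the
para-K\"ahler theory: the Levi-Civita product is compared with the left symmetric product of a
symplectic Lie algebra \cite{chu}, and the Lie algebra is realized on $U\oplus U^*$. They then
determine the possible $J$ and transport everything to $U\times U$. For the converse without a
metric, they quote the results of Andrada and Salamon \cite{as}.

An earlier form of the theorem, in terms of matched pairs of Lie algebras, is due to Andrada
and Salamon \cite[Section 4]{as} and to Andrada \cite[Theorems 3.4 and 3.5]{andrada}; see
\cite{ad} for commutative products. There the metric case rests on the complex product case,
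on a computation of the differentials of three $2$-forms, and on the equivalence between these
forms being closed and being parallel.

The purpose of this note is to prove the whole theorem without these steps and without quoting
any result. We start from two \emph{arbitrary} products. The Jacobi identity then has two
components, one equivalent to left symmetry and the other to compatibility. So one argument
serves for the construction and for its converse, with or without a metric, and left symmetry
never needs a proof of its own.

The tools have precedents, and the simplification lies in how they are combined. Testing
Lie-admissibility by the Bianchi identity comes from \cite[Proposition 3.3]{bb}, where left
symmetry is a hypothesis. Deducing flatness along two parallel foliations from that identity
is a standard argument in bi-Lagrangian geometry. Reading a connection from mixed brackets is
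the construction of the Chern connection of a $3$-web; see \cite{chern} and
\cite[Theorems 4 and 6]{es}. To show that its torsion vanishes, we apply to the torsion the
argument that \cite[Lemma 2.7]{as} applies to a Lie bracket.

Section \ref{section2} contains the definitions, and Section \ref{section3} the complete proof
of the theorem (Theorem \ref{main}). The last two sections are complements. Section
\ref{section4} recovers the para-K\"ahler characterization \cite[Theorem 3.1]{bb}, and Section
\ref{section5} treats dimension four. Numbered references are to the arXiv versions, and for
\cite{bb} to that of December 2013.

\paragraph{Notations} Vector spaces are real and finite dimensional, and $A^t$ is the dual of
an endomorphism $A$. A product $(u,v)\mapsto u.v$ is any bilinear map $V\times V\to V$. Its
left multiplications, commutator and curvature are
\[ \Lm_uv=u.v,\qquad [u,v]=u.v-v.u,\qquad \Rc(u,v)=[\Lm_u,\Lm_v]-\Lm_{[u,v]}. \]
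A superscript indicates the product when there are several. Summing
$[u,[v,w]]=u.(v.w)-u.(w.v)-[v,w].u$ cyclically gives the Bianchi identity
\begin{equation}\label{bianchi}
\oint[u,[v,w]]=\Rc(u,v)w+\Rc(v,w)u+\Rc(w,u)v.
\end{equation}
For any skew-symmetric bilinear bracket, Lie or not, and any endomorphism $A$, we put
\[ N_A(u,v)=[Au,Av]-A[Au,v]-A[u,Av]+A^2[u,v]. \]
We write $T(U)=U\times U=U^+\oplus U^-$, with $X^+=(X,0)$ and $X^-=(0,X)$. For
$A\in\mathrm{End}(U)$ and $\om\in\wedge^2U^*$ we set
\begin{gather*}
K_1(X,Y)=(X,-Y),\qquad J_1(X,Y)=(-Y,X),\qquad \Delta(A)(X,Y)=(AX,AY),\\
\langle(X,Y),(Z,T)\rangle_1=\om(T,X)+\om(Y,Z).
\end{gather*}

\section{Some definitions}\label{section2}

We use the definitions of \cite{bb}.
\begin{itemize}
\item A product is \emph{Lie-admissible} if its commutator satisfies the Jacobi identity, and
\emph{left symmetric} if $\Rc=0$. A \emph{symplectic left symmetric algebra} $(U,.,\om)$
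consists of a left symmetric product and a nondegenerate $\om\in\wedge^2U^*$ for which every
$\Lm_X$ is skew-symmetric.

\item For two products $\bullet,\circ$ on $U$, put
\[ \Rc^{\bullet,\circ}(X,Y)=[\Lm^\bullet_X,\Lm^\circ_Y]-\Lm^\circ_{X\bullet Y}
+\Lm^\bullet_{Y\circ X} \]
(this is $\mathrm{K}^{\bullet,\circ}$ in \cite{bb}). Two left symmetric products are
\emph{compatible} if, for all $X,Y,Z\in U$,
\begin{equation}\label{comp}
\Rc^{\bullet,\circ}(X,Y)Z=\Rc^{\bullet,\circ}(Z,Y)X\esp
\Rc^{\bullet,\circ}(X,Y)Z=\Rc^{\bullet,\circ}(X,Z)Y.
\end{equation}

\item A \emph{complex product Lie algebra} is a Lie algebra with endomorphisms $K,J$ such that
$N_K=N_J=0$ and
\begin{equation}\label{quat}
K^2=\Id,\qquad J^2=-\Id,\qquad JK=-KJ.
\end{equation}
The two eigenspaces of $K$ then have the same dimension, since $J$ exchanges them.

\item Let $\prs$ be a metric, that is, a nondegenerate symmetric bilinear form, on a Lie
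algebra $\G$. Its \emph{Levi-Civita product} is the unique product whose commutator is the
bracket of $\G$ and whose left multiplications are skew-symmetric. We call $(\G,\prs,K)$
\emph{para-K\"ahler} if $K$ is a skew-symmetric involution commuting with these left
multiplications. We call $(\G,\prs,K,J)$ \emph{hyper-para-K\"ahler} if moreover $J$ is
skew-symmetric, commutes with them, and satisfies \eqref{quat}.
\end{itemize}

\section{Hyper-para-K\"ahler Lie algebras}\label{section3}

The Jacobi identity is used only in the following proposition.

\begin{pr}\label{split}
Let $V=V^+\oplus V^-$, and let $\h\subset\mathrm{End}(V)$ be a Lie subalgebra which preserves
both summands and acts faithfully on each. A product on $V$ with all $\Lm_u\in\h$ is
Lie-admissible if and only if
\begin{enumerate}
\item[$(a)$] its restrictions to $V^+$ and $V^-$ are left symmetric, and
\item[$(b)$] $\Rc(u,w)v=\Rc(v,w)u$ whenever $u,v$ lie in one summand and $w$ in the other.
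\end{enumerate}
\end{pr}

{\bf Proof.} The curvature takes its values in $\h$. For $u,v,w$ as in $(b)$, identity
\eqref{bianchi} reads
\[ \oint[u,[v,w]]=\Rc(u,v)w+\bigl(\Rc(v,w)u-\Rc(u,w)v\bigr), \]
and the two terms on the right lie in different summands. The vanishing of the second term is
$(b)$. The vanishing of the first says that $\Rc(u,v)$ is zero on the summand of $w$. By
faithfulness, this holds if and only if $\Rc(u,v)$ is zero on the summand of $u$ and $v$,
which is $(a)$. The only triples left to test lie in a single summand, and for them the Jacobi
identity follows from $(a)$ and \eqref{bianchi}.\hfill$\square$\medskip

Let $K,J$ be endomorphisms of a vector space $\G$ satisfying \eqref{quat}, and put
$U=\ker(K-\Id)$. Since $JU=\ker(K+\Id)$, the map $(X,Y)\mapsto X+JY$ gives an identification
\begin{equation}\label{ident}
(\G,K,J)=(T(U),K_1,J_1).
\end{equation}
An endomorphism of $T(U)$ commutes with $K_1$ if and only if it is block diagonal. It then
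commutes with $J_1$ if and only if its two blocks are equal. Hence \emph{the products whose
left multiplications commute with $K_1$ and $J_1$} are exactly those with
$\Lm_{(X,Y)}=\Delta(\Lm^\bullet_X+\Lm^\circ_Y)$ for two products $\bullet,\circ$ on $U$, that
is,
\begin{equation}\label{prod}
(X,Y).(Z,T)=(X\bullet Z+Y\circ Z,\;X\bullet T+Y\circ T).
\end{equation}
Such a product restricts to $\bullet$ on $U^+$ and to $\circ$ on $U^-$, and
\begin{equation}\label{mixed}
[X^+,Y^-]=(-Y\circ X,\;X\bullet Y).
\end{equation}

\begin{pr}\label{brackets}
\begin{enumerate}
\item[$(i)$] The product \eqref{prod} is Lie-admissible if and only if $\bullet$ and $\circ$
are left symmetric and compatible.
\item[$(ii)$] A skew-symmetric bracket on $T(U)$ is the commutator of a product \eqref{prod}
if and only if $N_{K_1}=N_{J_1}=0$.
\end{enumerate}
\end{pr}

{\bf Proof.} $(i)$ Apply Proposition \ref{split} with $\h=\Delta(\mathrm{End}(U))$. By
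\eqref{mixed}, $\Rc(X^+,Y^-)=\Delta(\Rc^{\bullet,\circ}(X,Y))$. So condition $(b)$, for
$(u,v,w)=(X^+,Z^+,Y^-)$ and $(Y^-,Z^-,X^+)$, is \eqref{comp}.

$(ii)$ For the commutator of any product,
\[ N_A(u,v)=\bigl([\Lm_{Au},A]-A[\Lm_u,A]\bigr)v-\bigl([\Lm_{Av},A]-A[\Lm_v,A]\bigr)u. \]
For the product \eqref{prod}, this is zero when $A=K_1$ or $A=J_1$.

Conversely, given a bracket with $N_{K_1}=N_{J_1}=0$, define $\bullet$ and $\circ$ by
\eqref{mixed}. Let $D$ be the given bracket minus the commutator of \eqref{prod}, so that
$D(U^+,U^-)=0$. As $N_A$ is linear in the bracket, $D$ also satisfies $N_{K_1}=N_{J_1}=0$. For
$u,v\in U^\pm$, the first equation reads $2(\Id\mp K_1)D(u,v)=0$, so
$D(U^\pm,U^\pm)\subset U^\pm$. The second, evaluated on $(X^+,Y^+)$, reads
$D(X^-,Y^-)=D(X^+,Y^+)$. One side lies in $U^-$ and the other in $U^+$, so both vanish, and
$D=0$.\hfill$\square$\medskip

We can now prove \cite[Theorem 5.1]{bb}.

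\begin{theo}\label{main}
Let $\bullet,\circ$ be compatible left symmetric products on $U$, and give $T(U)$ the
commutator of \eqref{prod}.
\begin{enumerate}
\item $(T(U),K_1,J_1)$ is a complex product Lie algebra. Every complex product Lie algebra is
isomorphic to one of this form.
\item If $(U,\bullet,\om)$ and $(U,\circ,\om)$ are symplectic left symmetric algebras, then
$(T(U),\prs_1,K_1,J_1)$ is a hyper-para-K\"ahler Lie algebra, with Levi-Civita product
\eqref{prod}. Every hyper-para-K\"ahler Lie algebra is isomorphic to one of this form.
\end{enumerate}
\end{theo}

{\bf Proof.} The first assertion is Proposition \ref{brackets} together with \eqref{ident}.

For the second, note that \emph{the metrics on $T(U)$ for which $K_1$ and $J_1$ are
skew-symmetric are the forms $\prs_1$ with $\om$ nondegenerate}. Indeed, $K_1$ is
skew-symmetric if and only if $U^+$ and $U^-$ are isotropic. The metric is then
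$\om(T,X)+\om(Y,Z)$, where $\om(Y,Z)=\langle Y^-,Z^+\rangle$ is a nondegenerate bilinear form.
In that case $\langle J_1(X,Y),(Z,T)\rangle=\om(X,Z)-\om(T,Y)$, which is skew-symmetric if and
only if $\om$ is. Moreover, \emph{$\Delta(A)$ is skew-symmetric for $\prs_1$ if and only if
$A$ is skew-symmetric for $\om$}, because $\Delta(A)$ preserves the isotropic spaces $U^\pm$
and these are paired by $\om$.

Let $\bullet,\circ,\om$ be as in the statement. The product \eqref{prod} is Lie-admissible by
Proposition \ref{brackets}$(i)$, and its left multiplications are skew-symmetric, so it is the
Levi-Civita product of $\prs_1$. These multiplications commute with $K_1$ and $J_1$, so the
structure is hyper-para-K\"ahler.

Conversely, identify a hyper-para-K\"ahler Lie algebra with $T(U)$ by \eqref{ident}. Its
metric is $\prs_1$ for some nondegenerate $\om$. The left multiplications of its Levi-Civita
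product commute with $K_1$ and $J_1$, so this product has the form \eqref{prod}. They are
skew-symmetric, so all $\Lm^\bullet_X$ and $\Lm^\circ_X$ are skew-symmetric for $\om$. Finally
the product is Lie-admissible, so $\bullet$ and $\circ$ are left symmetric and compatible by
Proposition \ref{brackets}$(i)$.\hfill$\square$

\begin{remark}
Both correspondences are bijective on isomorphism classes. A linear isomorphism
$T(U)\to T(U')$ intertwining $K_1$ and $J_1$ has the form $f\times f$. By \eqref{prod} and
\eqref{mixed}, it preserves the brackets if and only if $f$ preserves both products. It is an
isometry if and only if $f$ preserves the symplectic forms.
\end{remark}

\section{Para-K\"ahler Lie algebras}\label{section4}

Another choice of $\h$ in Proposition \ref{split} gives \cite[Theorem 3.1]{bb}, which
reformulates results of Bai \cite{bai}. Equip $\Phi(U)=U\oplus U^*$ with
$\langle X+\al,Y+\be\rangle_0=\al(Y)+\be(X)$ and $K_0(X+\al)=X-\al$. Given a product on $U$ and
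a product on $U^*$, put
\begin{equation}\label{phase}
(X+\al).(Y+\be)=X.Y-\Lm_\al^tY-\Lm_X^t\be+\al.\be
\end{equation}
and $\rho(X,\al)=[\Lm_X,\Lm_\al^t]+\Lm_{\Lm_\al^tX}+\Lm^t_{\Lm_X^t\al}\in\mathrm{End}(U)$.

\begin{theo}
Suppose that both products are left symmetric and that, for all $X,Y\in U$ and
$\al,\be\in U^*$,
\begin{equation}\label{ext}
\rho(X,\al)Y=\rho(Y,\al)X\esp\rho(X,\al)^t\be=\rho(X,\be)^t\al.
\end{equation}
Then the commutator of \eqref{phase} makes $(\Phi(U),\prs_0,K_0)$ a para-K\"ahler Lie algebra.
Every para-K\"ahler Lie algebra is isomorphic to one of this form.
\end{theo}

{\bf Proof.} The eigenspaces of a skew-symmetric involution are isotropic and complementary,
hence dual to each other. So any para-K\"ahler Lie algebra can be written on some
$(\Phi(U),\prs_0,K_0)$. The skew-symmetric endomorphisms commuting with $K_0$ form the Lie
algebra $\h=\{A\oplus(-A^t):A\in\mathrm{End}(U)\}$. By the definition of the Levi-Civita
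product, the para-K\"ahler brackets are therefore the commutators of the Lie-admissible
products with all $\Lm_u\in\h$.

The products with all $\Lm_u\in\h$ are those of the form \eqref{phase}, where $u=X+\al$
corresponds to $A=\Lm_X-\Lm_\al^t$. Since $[X,\al]=\Lm_\al^tX-\Lm_X^t\al$, we have
$\Rc(X,\al)=(-\rho(X,\al))\oplus\rho(X,\al)^t$. Thus condition $(b)$ of Proposition
\ref{split} is \eqref{ext}, and that proposition gives both assertions.\hfill$\square$

\section{Four dimensional hyper-para-K\"ahler Lie algebras}\label{section5}

These Lie algebras were classified by Andrada \cite{andrada}. By Theorem \ref{main}, they come
from compatible pairs on a symplectic plane $(U,\om)$. We give a single normal form for these
pairs.

All bases of $U$ will satisfy $\om(e_1,e_2)=1$. The skew-symmetric endomorphisms of $U$ are
those of trace zero. Put $H=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
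$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so that $[H,E]=2E$. Call a line
$\ell$ \emph{adapted} to a product if $U.\ell\subset\ell$ and $\ell.\ell=0$. For a product
with traceless left multiplications, $\R e_1$ is adapted if and only if
\begin{equation}\label{normal}
\Lm_{e_1}=qE\esp\Lm_{e_2}=-aH+bE
\end{equation}
for some $q,a,b\in\R$. Then $[e_1,e_2]=(q+a)e_1$ and $\Rc(e_1,e_2)=q(a-q)E$. So \eqref{normal}
is left symmetric if and only if $q=\e a$ with $\e\in\{0,1\}$. We denote this product by
$P_\e(a,b)$.

\begin{pr}\label{line}
Every two dimensional symplectic left symmetric algebra has an adapted line. If the product is
nonzero, then the cubic form $c(X)=\om(X.X,X)$ is nonzero and has a unique multiple root,
which is the only adapted line.
\end{pr}

{\bf Proof.} Choose a basis with $[e_1,e_2]=ke_1$. If $k=0$, any basis will do, and we take
$e_1$ to be a zero of the real cubic form $c$. Write
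\[ \Lm_{e_1}=\begin{pmatrix}p&q\\r&-p\end{pmatrix}\esp
\Lm_{e_2}=\begin{pmatrix}q-k&b\\-p&k-q\end{pmatrix}. \]
The lower left entry of $[\Lm_{e_1},\Lm_{e_2}]=k\Lm_{e_1}$ gives $2(p^2+qr)=3kr$. If $k=0$,
then $r=-c(e_1)=0$. If $k\neq0$, then
$2k(p^2+qr)=\mathrm{tr}(\Lm_{e_1}[\Lm_{e_1},\Lm_{e_2}])=0$, and again $r=0$. Hence $p=0$, and
$\R e_1$ is adapted. The last claim holds because $P_\e(a,b)$ has
$c(xe_1+ye_2)=y^2\bigl(by+(\e-2)ax\bigr)$.\hfill$\square$

\begin{theo}\label{four}
Two symplectic left symmetric products on the plane $(U,\om)$ are compatible if and only if,
in some basis, they are $\bullet=P_\e(a,b)$ and $\circ=P_\e(a',b')$ with the same $\e$. The
metric on $T(U)$ is flat if and only if $a'b=ab'$.
\end{theo}

{\bf Proof.} For such a pair, \eqref{normal} gives $\Rc^{\bullet,\circ}(e_1,e_1)=0$ and
\[ \Rc^{\bullet,\circ}(e_1,e_2)=-\Rc^{\bullet,\circ}(e_2,e_1)=\e(1-\e)aa'E=0,\qquad
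\Rc^{\bullet,\circ}(e_2,e_2)=(3-\e)(a'b-ab')E. \]
So $\Rc^{\bullet,\circ}(e_i,e_j)e_k=0$ unless $i=j=k=2$, which proves \eqref{comp}. The
flatness criterion follows too, since $\Rc(U^\pm,U^\pm)=0$ on $T(U)$.

Conversely, let $\bullet,\circ$ be compatible. We may assume that they are not both zero. The
curvature of $\bullet+t\,\circ$ is
\[ \Rc^\bullet(X,Y)+t\bigl(\Rc^{\bullet,\circ}(X,Y)-\Rc^{\bullet,\circ}(Y,X)\bigr)
+t^2\Rc^\circ(X,Y). \]
It vanishes, because \eqref{comp} makes $\Rc^{\bullet,\circ}(X,Y)Z$ totally symmetric. By
Proposition \ref{line}, each $\bullet+t\,\circ$ has an adapted line $\ell_t$.

Suppose that the $\ell_t$ are pairwise distinct. In any basis, put $f(x)=c^\bullet(xe_1+e_2)$
and $g(x)=c^\circ(xe_1+e_2)$. For all $t$ but at most one, $\ell_t=\R(x_te_1+e_2)$, and $f+tg$
vanishes at $x_t$ together with its derivative. The polynomial $f'g-fg'$ thus has infinitely
many zeros, so $f$ and $g$ are linearly dependent. By Proposition \ref{line}, all the nonzero
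products $\bullet+t\,\circ$ then have the same adapted line, a contradiction.

Hence $\ell_s=\ell_t$ for some $s\neq t$. By linearity, this line is adapted to both $\bullet$
and $\circ$. They therefore have the form \eqref{normal} in a common basis, with parameters
$(q,a,b)$ and $(q',a',b')$. Left symmetry of $\bullet+t\,\circ$ gives
$(q+tq')\bigl(a-q+t(a'-q')\bigr)=0$ for all $t$. One of the two factors vanishes identically,
which gives $\e=0$ or $\e=1$ for both products.\hfill$\square$

\begin{remark}
The non-proportional pairs listed in \cite[Theorem 8.1]{bb} all have $\e=1$, and in each of
them $X\mapsto\Lm_X$ is injective for one of the two products. The compatible pair $P_0(1,0)$,
$P_0(0,1)$ is therefore missing from that list. The omission comes from
\cite[Proposition 8.3]{bb}, which leaves out $P_0(a,b)$ with $a\neq0$. The individual products
are known; see \cite[Section 4]{andrada} and \cite{villabon}.
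\end{remark}

\end{document}
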